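# The optimal form of Ornstein's mixing criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ornstein proved that a totally ergodic transformation is mixing if $\limsup_n\mu(\varphi^nE\cap F)\le k\mu(E)\mu(F)$ for all $E,F$. Duvenhage extended this to W\*-dynamical systems, assuming one constant $k$ for tensors of every rank. We find the optimal growth conditions in both theorems. For W\*-systems the constant may grow like $o(r)$ on tensors of rank $r$, but not like $1+\varepsilon r$. In particular, Ornstein's original hypothesis does not imply mixing on free group factors. For transformations, the bound $\limsup_n\mu(\varphi^nE\cap E)\le\mu(E)^{2-o(1)}$ suffices, and no smaller exponent does. This follows from an exact inequality, for which Gaussian automorphisms are extremal.

## 1. Introduction

### Setting

A *system* $\mathbf A=(A,\mu,\alpha)$ consists of a von Neumann algebra $A\ne\mathbb C$, a faithful normal state $\mu$, and a $\mu$-preserving action of an infinite discrete group $G$. Unless stated otherwise, $G=\mathbb Z$.

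We represent $A$ on its GNS space $H$, with cyclic vector $\Omega$ and modular data $J,\Delta$. Inner products are linear in the second variable. Put $H_0=\Omega^\perp$ and $U_ga\Omega=\alpha_g(a)\Omega$.

The system is *weakly mixing* if $H_0$ has no nonzero finite-dimensional invariant subspace. For $G=\mathbb Z$, it is *totally ergodic* if each $\alpha_n$, $n\geq1$, fixes only scalars. Its *mixing defect* is
$$\rho=\sup\Big\{\limsup_{g\to\infty}|\langle\eta,U_g\xi\rangle| : \xi,\eta\in H_0\text{ unit vectors}\Big\}.$$
Thus $\mathbf A$ is (strongly) mixing exactly when $\rho=0$.

On the algebraic tensor product $A\odot A'$, define the graph states and the $2$-norm of the product state by
$$\omega_g(a\otimes b)=\langle\Omega,\alpha_g(a)b\Omega\rangle,\qquad \|c\|_2=\|c(\Omega\otimes\Omega)\|.$$
Let $k_r\in[1,\infty]$ be the least constant such that
$$\limsup_{g\to\infty}\omega_g(c^*c)\le k_r\|c\|_2^2\qquad\text{for all }c=\sum_{i=1}^r a_i\otimes b_i .$$
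If $\mu$ is a trace, then by the spectral theorem $k_1$ is the best constant in Ornstein's inequality
$$\limsup_{g\to\infty}\mu(\alpha_g(p)p')\le k\,\mu(p)\mu(p')\qquad(p,p'\in A\text{ projections}).\tag{1}$$
If $A$ is abelian, approximation by simple functions gives $k_r=k_1$ for all $r$.

### Known results

Ornstein [O, Theorem 2.1] proved that a totally ergodic abelian system satisfying (1) is mixing. Duvenhage [D, Theorem 5.3] proved that any totally ergodic system with $\sup_rk_r<\infty$ is mixing.

Bannon, Cameron and Mukherjee [BCM] later gave joining characterizations of ergodicity, weak mixing and mixing for general group actions. I know of no weakening of the domination hypothesis in [D, Theorem 5.3].

In the abelian case, Miclo [M] and Glück [G] proved that hyperbounded Markov operators have essential spectral radius less than $1$. Glück also derives this from earlier work of Lotz. Applied to weak limits of powers, these results give a spectral gap, but not mixing.

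### New results

The *FC-centre* of $G$ is the normal subgroup of elements with finite conjugacy class. It is infinite for every infinite abelian or nilpotent group.

**Theorem A.** *Let $G$ have infinite FC-centre.*

*(a) Suppose that $\mathbf A$ is weakly mixing, or that $G=\mathbb Z$ and $\mathbf A$ is totally ergodic. Then*
$$k_r\ \ge\ 1+\max\{\rho,\ (r-1)\rho^2\}\qquad(r\ge1).$$
*Hence $\mathbf A$ is mixing if and only if $\inf_r(k_r-1)/r=0$.*

*(b) With no ergodicity assumption, the following are equivalent:*

1. *$\liminf_r k_r/r=0$;*
2. *$\sup_rk_r<\infty$;*
3. *$U_g\to0$ weakly on the orthogonal complement of some finite-dimensional invariant subspace.*

Some hypothesis on $G$ is necessary. Example 3.2 gives a weakly mixing, non-mixing action of a polycyclic group on a probability space with $k_r\le2$ for all $r$.

**Theorem B.** *(a) For every $q\in(0,1)$ there is a weakly mixing trace-preserving automorphism of $L(\mathbb F_\infty)$ with $\rho=q$ and*
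$$k_r\le\frac{1+q}{1-q}\Big(1+\frac{q\sqrt r}{1-q}\Big)^2\qquad(r\geq1).\tag{2}$$

*(b) For every $k<\infty$ there is $\rho_0(k)<1$ such that every totally ergodic system with $k_1\le k$ has $\rho\le\rho_0(k)$.*

So Ornstein's original hypothesis $k_1<\infty$ forces $\rho<1$, and it allows every positive value below $1$. Letting $q\to0$ in (2) also shows that the growth rate $\rho^2r$ in Theorem A cannot be improved by a constant factor.

**Corollary C.** *Let $\kappa_r\in[1,\infty]$ for $r\geq1$. The bounds $k_r\le\kappa_r$ force every totally ergodic system to be mixing if and only if $\inf_r(\kappa_r-1)/r=0$.*

Under a mild commutativity assumption, much less than $k_1<\infty$ is enough. Say that $\mathbf A$ has property (AA) if there is a net of integers $n_\lambda$ such that
$$\|[\alpha_{n_\lambda}(a),b]\Omega\|\to0\qquad(a,b\in A).$$
This holds for abelian systems, and for systems that are asymptotically abelian in density as in [D, Definition 4.5]. Define
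$$\Theta(t)=\sup\Big\{\limsup_n\omega_n(p\otimes JpJ): p\in A\text{ a projection},\ \mu(p)\le t\Big\},$$
$$\rho_J=\sup\Big\{\limsup_n\omega_n(x\otimes JxJ): x=x^*\in A,\ \mu(x)=0,\ \mu(x^2)=1\Big\}.$$
For a transformation $\varphi$, we have $\Theta(t)=\sup_{\mu(E)\le t}\limsup_n\mu(\varphi^nE\cap E)$. Lemma 5.1 shows that $\rho_J=0$ exactly for mixing systems, and that $\rho_J=\rho$ for totally ergodic tracial systems.

Let $Z,Z'$ be jointly Gaussian standard variables with correlation $s$. Put
$$\Gamma_s(t)=\mathbb P(Z>a,\ Z'>a),\qquad\text{where }\mathbb P(Z>a)=t .$$

**Theorem D.** *If $\mathbf A$ is totally ergodic and has property (AA), then*
$$\Theta(t)\ge\Gamma_{\rho_J}(t)\qquad(0<t\le 1/3).$$
*In particular, every totally ergodic transformation satisfies $\Theta(t)\ge\Gamma_\rho(t)$ on this range. Equality holds for every ergodic Gaussian automorphism, and these realize every $\rho\in(0,1)$.*

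**Corollary E.** *Let $f:(0,1]\to(0,\infty)$ be nondecreasing. Consider the hypothesis that, for some $k<\infty$,*
$$\limsup_n\omega_n(p\otimes JpJ)\le kf(\mu(p))\quad\text{for all nonzero projections }p.\tag{3}$$
*If $\limsup_{t\to0}\log f(t)/\log t\ge2$, then every totally ergodic system with (AA) that satisfies (3) is mixing. Otherwise, some weakly mixing, non-mixing transformation satisfies (3).*

By Theorem B(a), property (AA) cannot be dropped. To my knowledge, Theorem D and Corollary E are new even for transformations.

## 2. Limit operators

In this section and the next, $G$ is any infinite discrete group. Let $\mathcal L$ be the set of weak operator cluster points of $U_g$ as $g\to\infty$. It is nonempty and weakly compact. It is stable under adjoints and under multiplication by each $U_g$. By separate continuity of multiplication, it is a semigroup. Like the $U_g$, every $T\in\mathcal L$ fixes $\Omega$ and commutes with $J$ and with the spectral projections of $\Delta$.

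If $U_{g_i}\to T$, then $\alpha_{g_i}$ converges pointwise weak\* to a unital completely positive map $\Phi_T:A\to A$. This map preserves $\mu$ and satisfies $\Phi_T(a)\Omega=Ta\Omega$. The states $\omega_{g_i}$ converge to the state
$$\omega_T(a\otimes b)=\langle\Omega,\Phi_T(a)b\Omega\rangle=\langle b^*\Omega,Ta\Omega\rangle .$$
In particular,
$$|\omega_T(a\otimes b)|\le\min\{\|a\Omega\|\,\|b\|,\ \|a\|\,\|b\Omega\|\}.\tag{4}$$

Each limit superior in Section 1 is a maximum over $\mathcal L$. Thus $\rho=\sup_{T\in\mathcal L}\|T|_{H_0}\|$, and $k_r$ is the least constant with $\omega_T(c^*c)\le k_r\|c\|_2^2$ for all $T\in\mathcal L$ and all $c$ of rank at most $r$. If $k_1<\infty$, taking $c=a^{1/2}\otimes b$ and using the density of $A'\Omega$ gives
$$\Phi_T(a)\le k_1\mu(a)1\qquad(a\ge0).\tag{5}$$

For $G=\mathbb Z$, it makes no difference whether $n\to+\infty$, as in [O, D], or $|n|\to\infty$. Indeed, the conjugate-linear automorphism $\theta(a\otimes b)=JbJ\otimes JaJ$ preserves rank and $\|\cdot\|_2$, fixes $x\otimes JxJ$, and satisfies $\omega_n\circ\theta=\overline{\omega_{-n}}$.

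The first lemma is known; see [S] and [D, Lemma 5.2].

**Lemma 2.1.** *Let $G=\mathbb Z$, and let $\mathbf A$ be totally ergodic but not weakly mixing. There is a unitary $u\in A$ commuting with all $\Delta^{it}$ such that $\mu(u^j)=0$ for $j\neq0$. Moreover, some $T\in\mathcal L$ fixes every $u^j\Omega$.*

*Proof.* Let $\lambda\ne1$ be an eigenvalue of $U_1$, and choose $a\in A$ with $a\Omega$ not orthogonal to its eigenspace. A weak\* cluster point $u$ of $N^{-1}\sum_{n=1}^N\lambda^{-n}\alpha_n(a)$ is nonzero and satisfies $\alpha_1(u)=\lambda u$.

By ergodicity we may normalize $u$ to be unitary, and every solution of this equation is a multiple of $u$. Total ergodicity shows that $\lambda$ is not a root of unity, so $\mu(u^j)=0$ for $j\ne0$.

Each $\Delta^{it}u\Delta^{-it}$ is a multiple of $u$, so $u\Omega$ is an eigenvector of $\Delta$. Its eigenvalue is $1$, since $\|\Delta^{1/2}u\Omega\|=\|u^*\Omega\|=1$. Finally, take a cluster point $T$ of $U_{n_i}$, where $n_i\to\infty$ and $\lambda^{n_i}\to1$. ∎

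Put $\rho_e=\sup_{T\in\mathcal L}\|T\|_{\rm ess}$, where $\|T\|_{\rm ess}$ is the distance to the compact operators. Clearly $\rho_e\le\rho\le1$.

**Lemma 2.2.** *Let $G$ have infinite FC-centre. Either $\rho_e=1$, or there is a finite-dimensional invariant subspace $V\ni\Omega$ with $\|T|_{V^\perp}\|\le\rho_e$ for all $T\in\mathcal L$. Under the hypotheses of Theorem A(a), $\rho_e=\rho$.*

*Proof.* Let $N$ be the FC-centre, and let $V$ be the closed span of the finite-dimensional $N$-invariant subspaces of $H$. It is $G$-invariant because $N$ is normal.

Choose a cluster point $S$ of $U_z$ as $z\to\infty$ in $N$. It is unitary on each finite-dimensional $N$-invariant subspace, so $S^*S\in\mathcal L$ is the identity on $V$. Hence $\rho_e=1$ if $\dim V=\infty$.

Now let $T=\lim U_{g_i}\in\mathcal L$ and $z\in N$. Along a subnet, $g_izg_i^{-1}$ is a constant $z'$. Then $TU_z=U_{z'}T$, so $T^*T$ commutes with $U_z$. For $s>\rho_e$, the space $1_{[s^2,\infty)}(T^*T)H$ is therefore finite-dimensional and $N$-invariant. It lies in $V$, which gives $\|T|_{V^\perp}\|\le s$. This proves the first assertion.

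If $\mathbf A$ is weakly mixing and $\dim V<\infty$, then $V=\mathbb C\Omega$, so $\rho\le\rho_e$. If $\mathbf A$ is totally ergodic but not weakly mixing, Lemma 2.1 gives $\rho_e=1$. ∎

## 3. Proof of Theorem A

Duvenhage's proof uses extremality of the product state, which requires domination on all of $A\odot A'$. We show instead that domination in rank $r$ controls $r$ singular values of each limit operator.

**Proposition 3.1.** *For every system and every group, $k_r\ge1+(r-1)\rho_e^2$ and $k_1\ge1+\rho$.*

*Proof.* In each inequality we may assume the left side is finite. Fix $T\in\mathcal L$ and put $H^+=1_{[1,\infty)}(\Delta)H$. We claim that
$$\Sigma:=\sum_{i=1}^r\|T\xi_i\|^2\le k_r\qquad\text{for orthonormal }\xi_1,\dots,\xi_r\in H^+.\tag{6}$$

The closure of the map $b\Omega\mapsto b^*\Omega$, $b\in A'$, is $F=J\Delta^{-1/2}$. It is defined and contractive on $H^+$, and $T\xi_i\in H^+$. So we can choose $a_{i,n}\in A$ and $b_{i,n}\in A'$ with
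$$a_{i,n}\Omega\to\xi_i,\qquad b_{i,n}^*\Omega\to T\xi_i,\qquad b_{i,n}\Omega\to FT\xi_i .$$
For $c_n=\sum_ia_{i,n}\otimes b_{i,n}$, we get
$$\omega_T(c_n)\to\Sigma,\qquad \|c_n\|_2^2\to\sum_i\|FT\xi_i\|^2\le\Sigma .$$
By Cauchy–Schwarz, $|\omega_T(c_n)|^2\le\omega_T(c_n^*c_n)\le k_r\|c_n\|_2^2$. Hence $\Sigma^2\le k_r\Sigma$, proving (6).

Let $0<s<\|T\|_{\rm ess}$. The space $W=1_{[s^2,1]}(T^*T)H$ is infinite-dimensional, reduces $\Delta$, and is $J$-invariant. Since $J\Delta J=\Delta^{-1}$,
$$W=(W\cap H^+)+J(W\cap H^+).$$
Thus $W\cap H^+$ is infinite-dimensional. Apply (6) with $\xi_1=\Omega$ and $\xi_2,\dots,\xi_r\in W\cap H^+\cap H_0$. This gives $k_r\ge1+(r-1)s^2$, and the first inequality follows.

For the second, let $k>k_1$. By (5), the map $(k\mu(\cdot)1-\Phi_T)/(k-1)$ is positive. It is also unital and preserves $\mu$. Kadison's inequality for this map gives
$$\|Tx\Omega\|\le(k-1)\|x\Omega\|\qquad(x=x^*,\ \mu(x)=0).$$
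The same holds for $T^*\in\mathcal L$. The set of these vectors $x\Omega$ is invariant under $T$ and $T^*$, so
$$\|(T^*T)^nx\Omega\|\le(k-1)^{2n}\|x\Omega\|\qquad(n\ge1).$$
They therefore lie in the spectral subspace of $T^*T$ for $[0,(k-1)^2]$. Their span is dense in $H_0$, so $\|T|_{H_0}\|\le k-1$. ∎

*Proof of Theorem A.* (a) Proposition 3.1, Lemma 2.2 and $k_r\geq k_1$ give the inequality. It implies $(k_r-1)/r\ge\rho^2/2$ for all $r$. Conversely, for a mixing system every $\omega_T$ is the product state, so all $k_r$ equal $1$.

(b) Clearly 2 implies 1. If 1 holds, Proposition 3.1 gives $\rho_e=0$, and Lemma 2.2 gives 3.

Assume 3, with invariant subspace $V$. Every $T\in\mathcal L$ is unitary on $V$ and zero on $V^\perp$. So the projection $P=T^*T$ onto $V$ belongs to $\mathcal L$. Since $V$ is finite-dimensional,
$$V=PA\Omega=\Phi_P(A)\Omega\subset A\Omega,\qquad V=JV\subset A'\Omega .$$
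Write an orthonormal basis of $V$ as $e_i=x_i\Omega=x_i'\Omega$, with $x_i\in A$ and $x_i'\in A'$. Set
$$D_T=\sum_{i,j}\langle e_j,Te_i\rangle\,(x_i')^*\otimes x_j .$$
Checking on elementary tensors gives $\omega_T(c)=\langle\Omega\otimes\Omega,D_Tc(\Omega\otimes\Omega)\rangle$. Since $D_T$ commutes with $A\odot A'$ on $H\otimes H$, we obtain $\omega_T(c^*c)\le\|D_T\|\,\|c\|_2^2$. The bound $\|D_T\|\le\sum_{i,j}\|x_i'\|\|x_j\|$ is independent of $T$, so 2 holds. ∎

**Example 3.2.** Suppose $G$ has an infinite proper subgroup $L$ such that $L\cap gLg^{-1}$ is finite for $g\notin L$. One example is a free factor $\mathbb Z$ in $\mathbb F_2$. Another is the acting copy of $\mathbb Z$ in $\mathbb Z^2\rtimes\mathbb Z$, where the action is by a hyperbolic matrix.

Consider the shift on $\{0,1\}^{G/L}$ with the uniform product measure. It is weakly mixing because $G/L$ is infinite. It is not mixing because $L$ fixes a coordinate.

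Stabilizers of pairs of distinct points of $G/L$ are finite. So for finite $I\subset G/L$, we have $|gI\cap I|\le1$ for all but finitely many $g$. For such $g$, the joint law of the restrictions to $gI$ and $I$ is at most twice the product law. Hence $\omega_T(c^*c)\le2\|c\|_2^2$ for all $T\in\mathcal L$ when $c$ is built from cylinder functions. By (4), bounded $L^2$-approximation extends this to every $c$. Thus $k_r\le2$ for all $r$.

## 4. Proofs of Theorem B and Corollary C

From now on $G=\mathbb Z$. We start with a classical Riesz product construction.

**Lemma 4.1.** *For every $q\in(0,1)$ there is an orthogonal operator $O$ on a separable infinite-dimensional real Hilbert space with the following properties. Every weak cluster point of $O^n$, $|n|\to\infty$, has norm at most $q$, and $q\cdot1$ is such a cluster point.*

*Proof.* Choose $N$ with $q\le N/(N+1)$. Put $p_0=1$ and $p_j=q(N+1-|j|)/N$ for $1\le|j|\le N$. The function $P(z)=\sum p_jz^j$ is a convex combination of $1$ and a Fejér kernel, so it is nonnegative on the circle.

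Define $L_0=0$, $n_i=4L_{i-1}+i$ and $L_i=L_{i-1}+Nn_i$. Consider finite sums $\sum j_in_i$ with $|j_i|\le N$. Two such sums whose digits last differ at index $i$ are at distance at least $2L_{i-1}+i$. So the measures $\prod_{i\le k}P(z^{n_i})\,dz$ converge to a symmetric probability measure $\sigma$ with
$$\hat\sigma\Big(\sum j_in_i\Big)=\prod p_{j_i},$$
and $\hat\sigma$ vanishes at all other integers.

Let $D_k$ be the set of these sums that use only indices $i>k$. Its points are more than $2L_k+k$ apart, and $\hat\sigma$ is supported in $D_k+[-L_k,L_k]$. Therefore
$$\hat\sigma(d+u)=\hat\sigma(d)\hat\sigma(u)\qquad(d\in D_k,\ |u|\le L_k+k).\tag{7}$$

Let $O$ be multiplication by $z$ on the closed real span of $\{z^n\}$ in $L^2(\sigma)$. For Laurent polynomials $\xi,\eta$, write $\langle\eta,O^n\xi\rangle=\sum_{|a|\le R}\gamma_a\hat\sigma(n+a)$, and take $k=2R$. If this number is nonzero, then $|n-d|\le L_k+R$ for some $d\in D_k$. For any such $d$, (7) gives
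$$\langle\eta,O^n\xi\rangle=\hat\sigma(d)\langle\eta,O^{n-d}\xi\rangle .$$
For large $|n|$ we have $d\ne0$, so $0\le\hat\sigma(d)\le q$. This proves the norm bound. Taking $n=d=n_i$ shows that $O^{n_i}\to q\cdot1$ weakly. In particular, the space is infinite-dimensional. ∎

### Proof of Theorem B(a)

We use Voiculescu's free Gaussian functor; the standard facts about it used here are in [VDN, §2.6] and [BKS]. For $r=1$, our estimate is essentially the ultracontractivity of the free Ornstein–Uhlenbeck semigroup [Bi, Boż]. We need its dependence on the rank.

Let $\mathcal K$ be the complexification of the space in Lemma 4.1, and let $\mathcal F=\bigoplus_{n\ge0}\mathcal K^{\otimes n}$, with vacuum $\Omega$. For a contraction $S$, put $\mathcal F(S)=\bigoplus S^{\otimes n}$. For real $e$, put $s(e)=\ell(e)+\ell(e)^*$, where $\ell(e)$ is left creation. Define $d(e)$ in the same way using right creation.

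The $s(e)$ generate $A\cong L(\mathbb F_\infty)$, with cyclic trace vector $\Omega$, and the $d(e)$ generate $A'$. Let $\alpha_1=\operatorname{Ad}\mathcal F(O)$. The elements of $\mathcal L$ are the operators $T=\mathcal F(S)$, where $S$ is a cluster point of $O^n$. Hence $\rho=q$. Since $\rho<1$, there is no eigenvector in $H_0$, and the system is weakly mixing.

Fix such an $S$, so $\|S\|\le q$. Define real isometries $v,w:\mathcal K\to\mathcal K\oplus\mathcal K$ by
$$ve=(Se,(1-S^*S)^{1/2}e),\qquad we=(e,0).$$
Then $w^*v=S$. On the Fock space of $\mathcal K\oplus\mathcal K$ there are commuting normal representations $\pi$ of $A$ and $\pi'$ of $A'$, given by $\pi(s(e))=s(ve)$ and $\pi'(d(e))=d(we)$. They satisfy $\pi(a)\Omega=\mathcal F(v)a\Omega$ and $\pi'(b)\Omega=\mathcal F(w)b\Omega$. Their joint vacuum state is therefore $\omega_T$. For $c=\sum_{i\le r} a_i\otimes b_i$, this gives
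$$\omega_T(c^*c)^{1/2}=\Big\|\sum_i\pi(a_i)\pi'(b_i)\Omega\Big\|.$$
By Kaplansky's density theorem, it suffices to bound this when the $a_i$ and $b_i$ are polynomials in the generators.

For real $e_1,\dots,e_p$, Wick's formula says that the element of $A$ sending $\Omega$ to $e_1\otimes\dots\otimes e_p$ is
$$\sum_{j=0}^p\ell(e_1)\cdots\ell(e_{p-j})\,\ell(e_{p-j+1})^*\cdots\ell(e_p)^* .$$
It follows that
$$\sum_i\pi(a_i)\pi'(b_i)\Omega=M\sum_{j\ge0}C^j\zeta,\qquad\zeta=\sum_ia_i\Omega\otimes b_i\Omega\in\mathcal F\otimes\mathcal F.\tag{8}$$
Here $M(\xi\otimes\eta)$ is the concatenation of $\mathcal F(v)\xi$ and $\mathcal F(w)\eta$. On words in real vectors, $C$ contracts the two innermost letters:
$$C\big((e_1\cdots e_p)\otimes(f_1\cdots f_l)\big)=\langle Se_p,f_1\rangle\,(e_1\cdots e_{p-1})\otimes(f_2\cdots f_l).$$
It vanishes if either word is empty.

*The norm of $M$.* This map preserves total degree. In degree $n$ it is the row of isometries $M_p=v^{\otimes p}\otimes w^{\otimes(n-p)}$, $0\le p\le n$. Since $\|M_p^*M_{p'}\|\le q^{|p-p'|}$, Schur's test gives
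$$\|M\|^2\le\frac{1+q}{1-q}.$$

*The contractions.* Fix $j\ge1$ and $\xi,\eta\in\mathcal F$. Regard their parts of degree at least $j$ as elements of $\mathcal F\otimes\mathcal K^{\otimes j}$ and $\mathcal K^{\otimes j}\otimes\mathcal F$, respectively. In real orthonormal bases these are Hilbert–Schmidt matrices $X$ and $Y$, and $C^j(\xi\otimes\eta)$ is the matrix $X(S^*)^{\otimes j}Y$. Thus
$$\|C^j(\xi\otimes\eta)\|\le q^j\|\xi\|\|\eta\| .$$
The tensor $\zeta$ has at most $r$ nonzero Schmidt coefficients, whose sum is at most $\sqrt r\|\zeta\|$. Hence $\|C^j\zeta\|\le q^j\sqrt r\|\zeta\|$ for $j\geq1$.

Since $\|\zeta\|=\|c\|_2$, substituting these estimates in (8) proves (2). ∎

### Proof of Corollary C

If the infimum is zero, apply Theorem A(a). Otherwise $\kappa_r\ge1+\varepsilon r$ for some $\varepsilon>0$ and all $r$.

The right side of (2) equals $1+\beta_0+\beta_1\sqrt r+\beta_2r$, where $\beta_i\ge0$ and
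$$\beta_0+\beta_1+\beta_2=\frac{1+q}{(1-q)^3}-1 .$$
For small $q>0$ this sum is at most $\varepsilon$. The system in Theorem B(a) then satisfies $k_r\le\kappa_r$ for all $r$, and it is not mixing. ∎

### Proof of Theorem B(b)

We adapt the ultrapower method of [G]. Suppose the assertion fails for $k$. By Lemma 2.2, there are systems $\mathbf A_j$ with $k_1\le k$ and limit operators $T_j$ with $\|T_j\|_{\rm ess}\to1$. Replacing $T_j$ by $T_j^*T_j$, we may assume $T_j\ge0$.

Write $\Phi_j=\Phi_{T_j}$. The Schwarz inequality and (5) give
$$\|\Phi_j(a)\|\le\sqrt k\,\|a\Omega_j\|.\tag{9}$$
By the spectral theorem and density, choose $a_{j,1},\dots,a_{j,j}\in A_j$ such that the vectors $a_{j,i}\Omega_j$ are orthonormal and $\max_i\|(1-T_j)a_{j,i}\Omega_j\|\to0$.

Let $\mathcal A$ be a C\*-ultraproduct of the $A_j$ along a free ultrafilter, with induced state $\mu$ and unital completely positive map $\Phi$. By (9), the sequences $x_i=(\Phi_j(a_{j,i}))_{j\geq i}$ define elements of $\mathcal A$ fixed by $\Phi$. They satisfy $\mu(x_i^*x_l)=\delta_{il}$. So the fixed space $\mathcal B$ of $\Phi$ is infinite-dimensional.

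The map $\Phi$ is contractive for the Hilbert seminorm $\mu(a^*a)^{1/2}$. By the mean ergodic theorem, the Cesàro means of $\Phi^n(a)$ are Cauchy in this seminorm. Applying $\Phi$ once more and using (9), we see that
$$E(a)=\lim_N\frac1N\sum_{n=1}^N\Phi^n(a)$$
exists in norm. Thus $E$ is a unital completely positive idempotent with range $\mathcal B$.

By the Choi–Effros theorem [CE], the product $(x,y)\mapsto E(xy)$ makes $\mathcal B$ a C\*-algebra with its original norm, involution, unit and positive cone. An infinite-dimensional unital C\*-algebra contains arbitrarily many positive elements of norm one whose sum is at most $1$. But each such element $b\in\mathcal B$ satisfies $b=\Phi(b)\le k\mu(b)1$, so $\mu(b)\ge1/k$. This is a contradiction. ∎

## 5. Proofs of Theorem D and Corollary E

**Lemma 5.1.** *We have $0\le\rho_J\le\rho$, and $\rho_J>0$ whenever $\rho>0$. If $\mathbf A$ is totally ergodic and $\mu$ is a trace, then $\rho_J=\rho$.*

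*Proof.* For self-adjoint $x$,
$$\omega_T(x\otimes JxJ)=\langle Jx\Omega,Tx\Omega\rangle.\tag{10}$$
This gives $\rho_J\le\rho$. Since $Jx\Omega=\Delta^{1/2}x\Omega$, we also have $\omega_{T^*T}(x\otimes JxJ)=\|\Delta^{1/4}Tx\Omega\|^2\ge0$. If $\rho>0$, this is positive for some $T\in\mathcal L$ and some self-adjoint $x$ of mean zero.

Now suppose $\mu$ is a trace and $\mathbf A$ is totally ergodic. Splitting $\xi$ into real and imaginary parts with respect to $J$ gives
$$\operatorname{Re}\langle\xi,T\xi\rangle\le\rho_J\|\xi\|^2\qquad(\xi\in H_0,\ T\in\mathcal L).$$
Let $0<s<\|T|_{H_0}\|$. The operators $U_1$ and $T$ are commuting normal operators on $H_0$, and the spectral measure of $U_1$ there vanishes on the roots of unity. So their joint spectrum contains a point $(z,w)$ with $|w|>s$ and $z$ not a root of unity. Choose $l$ with $\operatorname{Re}(z^lw)>s$. The displayed inequality for $U_lT\in\mathcal L$ gives $\rho_J>s$. ∎

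**Lemma 5.2.** *For $0<t\le1/3$, the function $s\mapsto\Gamma_s(t)$ is continuous, increasing and convex on $[-1,1]$. For $s\in[0,1]$,*
$$\lim_{t\to0}\frac{\log\Gamma_s(t)}{\log t}=\frac2{1+s}.\tag{11}$$

*Proof.* The bivariate normal density $\phi_s(x,y)$ satisfies $\partial_s\phi_s=\partial_x\partial_y\phi_s$. Hence, for $|s|<1$,
$$\partial_s\Gamma_s(t)=\frac{e^{-a^2/(1+s)}}{2\pi\sqrt{1-s^2}}>0 .$$
The logarithmic derivative of this expression has the sign of $s(1+s)+a^2(1-s)$.

Put $b=\sqrt2-1$. Since $\mathbb P(Z>b)\ge\frac12-b/\sqrt{2\pi}>\frac13$, we have $a>b$. Therefore
$$s(1+s)+a^2(1-s)\ge s(1+s)+b^2(1-s)=(s+b)^2\ge0 .$$
This proves convexity. Continuity at $s=\pm1$ is clear.

For $0\le s<1$, we have $\Gamma_s(t)\le\mathbb P(Z+Z'>2a)\le e^{-a^2/(1+s)}$. Integrating $\phi_s$ over $[a,a+1]^2$ gives $\Gamma_s(t)\ge e^{-a^2/(1+s)-O(a)}$. Since $\log t\sim-a^2/2$, (11) follows. Finally, $\Gamma_1(t)=t$. ∎

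The next lemma combines Gaussian threshold rounding, used for graphs in [LRTV], with the second-moment argument for random projections in [DF].

**Lemma 5.3.** *Fix $B<\infty$ and $s\in[-1,1]$. For each $m$, let $X,Y$ be identically distributed random vectors in $[-B,B]^m$ such that*
$$\mathbb EX_iX_j=\delta_{ij},\qquad\mathbb EX_i^2X_j^2=1\ \ (i\ne j),\qquad\mathbb EX_iY_i=s.\tag{12}$$
*Let $0<t'<t\le1/3$, let $\mathbb P(Z>a)=t'$, and let $\varepsilon>0$. For large $m$ there is $\gamma\in\mathbb R^m$ with*
$$\mathbb P(\gamma\cdot X\ge a)<t,\qquad\mathbb P(\gamma\cdot X>a,\ \gamma\cdot Y>a)>\Gamma_s(t')-\varepsilon .$$

*Proof.* Put $\hat X=X/|X|$, using a fixed unit vector if $X=0$, and define $\hat Y$ likewise. By (12),
$$\mathbb E\big|X/\sqrt m-\hat X\big|^2\le\mathbb E\big(|X|^2/m-1\big)^2\le B^4/m.\tag{13}$$
The same holds for $Y$, so $\mathbb E\,\hat X\cdot\hat Y\to s$. If $X'$ is an independent copy of $X$, then $\mathbb E(X\cdot X')^2=m$. Thus $\hat X\cdot\hat X'\to0$ in probability.

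Let $g$ be an independent standard Gaussian vector, and put $\gamma=g/\sqrt m$. Let $P_m(g)$ and $Q_m(g)$ be the two probabilities in the statement, conditional on $g$.

The variable $g\cdot\hat X$ is standard Gaussian. By (13), $\gamma\cdot X-g\cdot\hat X\to0$ in $L^2$. So replacing $\gamma\cdot X$ by $g\cdot\hat X$ changes the threshold events only by sets of probability $o(1)$. The same holds for $Y$ and $X'$. Integrating first over $g$ gives
$$\mathbb EP_m=t'+o(1),\qquad \mathbb EP_m^2=\mathbb E\,\Gamma_{\hat X\cdot\hat X'}(t')+o(1)=t'^2+o(1).$$
Hence $P_m<t$ with probability tending to $1$. By Lemma 5.2 and Jensen's inequality,
$$\mathbb EQ_m=\mathbb E\,\Gamma_{\hat X\cdot\hat Y}(t')+o(1)\ge\Gamma_s(t')-o(1).$$
Since $0\le Q_m\le1$, some $g$ satisfies both requirements when $m$ is large. ∎

### Proof of the inequality in Theorem D

Suppose first that $\mathbf A$ is not weakly mixing, and take $u,T$ from Lemma 2.1. The unitary $u$ has Haar distribution, so it has a spectral projection $p$ with $\mu(p)=t$. Then $Tp\Omega=p\Omega=Jp\Omega$. By (10), $\Theta(t)\ge t\ge\Gamma_{\rho_J}(t)$.

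Now assume weak mixing. Fix $T\in\mathcal L$ and a self-adjoint $x$ with $\mu(x)=0$ and $\mu(x^2)=1$. Put $s=\omega_T(x\otimes JxJ)$. It suffices to prove $\Theta(t)\ge\Gamma_s(t)$.

By (10), $s$ is continuous in $x\Omega$. After Gaussian smoothing along the modular group and renormalizing, we may assume $x$ is entire analytic. Then $x\Omega=x'\Omega$ for some $x'\in A'$. Put $B=\max\{\|x\|,\|x'\|\}$.

**Step 1: almost commuting translates.** For every $m$ and $\delta>0$, there are translates $x_i=\alpha_{n_i}(x)$, $1\le i\le m$, such that for $i\ne j$,
$$\|[x_i,x_j]\Omega\|<\delta,\qquad|\mu(x_ix_j)|<\delta,\qquad|\mu(x_i^2x_j^2)-1|<\delta.\tag{14}$$

To see this, pass to a subnet in (AA) along which $U_{n_\lambda}$ converges weakly to an operator $R$. Suppose $x_1,\dots,x_i$ have been chosen. By weak mixing, the finitely many sequences
$$l\mapsto\langle x_j\Omega,RU_lx\Omega\rangle,\qquad l\mapsto\langle x_j^2\Omega,RU_l(x^2-1)\Omega\rangle\qquad(j\le i)$$
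tend to zero in density. Choose $l$ making all of them smaller than $\delta$ in modulus. Then $x_{i+1}=\alpha_{n_\lambda}(\alpha_l(x))$ works for sufficiently large $\lambda$.

**Step 2: a commutative limit.** Fix $m$ and put $y_i=Jx_iJ$. Since $T$ and $J$ commute with every $U_n$, (10) gives $\omega_T(x_i\otimes y_i)=s$. By a diagonal argument, choose a sequence $\delta\to0$ along which all moments $\omega_T(v\otimes w)$ converge, where $v$ is a word in the $x_i$ and $w$ is a word in the $y_i$.

For a word $v_2$ in the $x_i$, we have $v_2\Omega=v_2'\Omega$ for some $v_2'\in A'$ of norm at most $B^{|v_2|}$. Indeed, take the product of the corresponding translates of $x'$ in reverse order. Consequently,
$$\|v_1[x_i,x_j]v_2\Omega\|\le B^{|v_1|+|v_2|}\delta$$
for all words $v_1,v_2$. Conjugation by $J$ gives the same estimate for the $y_i$.

By (4), the limiting moments are unchanged when the letters of $v$ or of $w$ are permuted. They thus define a state on the commutative polynomial algebra in $2m$ self-adjoint variables. In its GNS representation each variable has norm at most $B$.

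By the spectral theorem, these are the moments of random vectors $X,Y\in[-B,B]^m$. The two vectors have the same law, because $\langle\Omega,JvJ\Omega\rangle=\overline{\mu(v)}$ and the limiting moments are real. By (14), they satisfy (12).

**Step 3: a projection.** Fix $0<t'<t$ and $\varepsilon>0$, and take $a,m,\gamma$ from Lemma 5.3. Along the sequence from Step 2, put
$$h=\sum_{i=1}^m\gamma_ix_i,\qquad p=1_{(a,\infty)}(h).$$
The operators $h$ are uniformly bounded, and their distributions under $\mu$ converge to that of $\gamma\cdot X$. The portmanteau theorem gives
$$\limsup_{\delta\to0}\mu(p)\le\mathbb P(\gamma\cdot X\ge a)<t .$$

By monotone convergence, choose a continuous function $\psi$ with $0\le\psi\le1_{(a,\infty)}$ and
$$\mathbb E\,\psi(\gamma\cdot X)\psi(\gamma\cdot Y)>\Gamma_s(t')-\varepsilon .$$
Positivity of $\omega_T$, followed by polynomial approximation of $\psi$, gives
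$$\omega_T(p\otimes JpJ)\ge\omega_T\big(\psi(h)\otimes\psi(JhJ)\big)\longrightarrow\mathbb E\,\psi(\gamma\cdot X)\psi(\gamma\cdot Y).$$
Thus $\Theta(t)\ge\Gamma_s(t')-\varepsilon$. Let $\varepsilon\to0$ and $t'\uparrow t$. ∎

### Equality for Gaussian automorphisms

Let $\mathcal G(S)$ denote the second quantization of a real contraction $S$ on Gaussian $L^2$. It is a Markov operator acting as $S^{\otimes n}$ on the $n$th chaos [J, Chapter 4].

We use Borell's theorem [Bor]; see [MN] for its functional form. It says that if $f_1,f_2$ take values in $[0,1]$ and have Gaussian means at most $t$, then
$$\langle f_1,\mathcal G(q\cdot1)f_2\rangle\le\Gamma_q(t)\qquad(0\le q\le1).$$
The finite-dimensional statement extends to infinite dimensions by martingale approximation.

An ergodic Gaussian automorphism is weakly mixing and has Koopman operator $\mathcal G(O)$ for an orthogonal operator $O$. Its limit operators have the form $\mathcal G(S)$ with $\|S\|\le\rho$. If $\rho>0$, then
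$$\mathcal G(S)=\mathcal G(\rho\cdot1)\,\mathcal G(S/\rho).$$
For $\mu(E)\le t$, apply Borell's theorem to $f_1=1_E$ and $f_2=\mathcal G(S/\rho)1_E$. This gives $\Theta(t)\le\Gamma_\rho(t)$, which is also immediate when $\rho=0$.

Together with the lower bound and Lemma 5.1, this proves equality for $t\le1/3$. The operator in Lemma 4.1 gives a Gaussian automorphism with $\rho=q$, which is weakly mixing because $q<1$. This completes the proof of Theorem D. ∎

### Proof of Corollary E

Write $\beta=\limsup_{t\to0}\log f(t)/\log t$. Since $f$ is nondecreasing, (3) gives $\Theta(t)\le kf(t)$. Theorem D and (11) then imply
$$\beta\le\frac2{1+\rho_J}.$$
If $\beta\ge2$, then $\rho_J=0$, so the system is mixing by Lemma 5.1.

If $\beta<2$, choose $q\in(0,1)$ with $\beta<2/(1+q)$, and take an ergodic Gaussian automorphism with $\rho=q$. By (11), $\Theta(t)=\Gamma_q(t)\le f(t)$ for all $t\le t_0$, for some $t_0>0$. So (3) holds with $k=\max\{1,1/f(t_0)\}$, and the automorphism is not mixing. ∎

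**An open case.** The counterexamples in Theorem B act on a nonamenable factor. I do not know whether $k_1<\infty$ forces every totally ergodic automorphism of the hyperfinite II₁ factor to be mixing.

## References

[BCM] J. Bannon, J. Cameron, K. Mukherjee, *On noncommutative joinings*, Int. Math. Res. Not. (2018); arXiv:1905.06719.

[Bi] P. Biane, *Free hypercontractivity*, Comm. Math. Phys. 184 (1997).

[Bor] C. Borell, *Geometric bounds on the Ornstein–Uhlenbeck velocity process*, Z. Wahrsch. Verw. Gebiete 70 (1985).

[Boż] M. Bożejko, *Ultracontractivity and strong Sobolev inequality for q-Ornstein–Uhlenbeck semigroup (−1<q<1)*, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 2 (1999).

[BKS] M. Bożejko, B. Kümmerer, R. Speicher, *q-Gaussian processes: non-commutative and classical aspects*, Comm. Math. Phys. 185 (1997).

[CE] M.-D. Choi, E. Effros, *Injectivity and operator spaces*, J. Funct. Anal. 24 (1977).

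[D] R. Duvenhage, *Ergodicity and mixing of W\*-dynamical systems in terms of joinings*, arXiv:0803.2147.

[DF] P. Diaconis, D. Freedman, *Asymptotics of graphical projection pursuit*, Ann. Statist. 12 (1984).

[G] J. Glück, *Spectral gaps for hyperbounded operators*, arXiv:1802.09422.

[J] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[LRTV] A. Louis, P. Raghavendra, P. Tetali, S. Vempala, *Many sparse cuts via higher eigenvalues*, Proc. STOC 2012.

[M] L. Miclo, *On hyperboundedness and spectrum of Markov operators*, Invent. Math. 200 (2015).

[MN] E. Mossel, J. Neeman, *Robust optimality of Gaussian noise stability*, J. Eur. Math. Soc. 17 (2015).

[O] D. S. Ornstein, *On the root problem in ergodic theory*, Proc. Sixth Berkeley Symposium, Vol. II (1972), 347–356.

[S] E. Størmer, *Spectra of ergodic transformations*, J. Funct. Anal. 15 (1974), 202–215.

[VDN] D. Voiculescu, K. Dykema, A. Nica, *Free Random Variables*, CRM Monograph Series 1, AMS, 1992.
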